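# A short proof of equilibrium existence in the Achdou–Carlier–Petit–Tonon model of competing firms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Achdou, Carlier, Petit and Tonon proved that a mean field model of firms interacting through input prices has a stationary equilibrium. We give a short, self-contained proof, including the existence, uniqueness and regularity of the value function and of the distribution of capital. The substitution $\rho u=U(y)$ turns the singular Hamilton–Jacobi equation into one scalar Cauchy problem with a continuous right-hand side. Its solution is trapped between the net output function and a tangent line. These bounds give global existence, continuity in prices and absolute continuity of the distribution. Brouwer's theorem then clears the markets.

## 1. The theorem

### The model

Fix $\rho,\nu>0$ and $\delta\ge0$, and let $P=(0,\infty)^d$. Given input prices $w\in P$, a firm chooses locally integrable consumption $c_t\ge0$ and inputs $\ell_t\in\mathbb R_+^d$ to maximize

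$$\int_0^\infty e^{-\rho t}U(c_t)\,dt,\qquad \dot k_t=F(k_t,\ell_t)-w\cdot\ell_t-\delta k_t-c_t,\qquad k_t\ge0. \tag{1}$$

We read the payoff as $\limsup_{T\to\infty}\int_0^T$, which equals the integral whenever the latter exists. Put

$$g(k,w)=\sup_{\ell\in\mathbb R^d_+}\{F(k,\ell)-w\cdot\ell\},\qquad f(k,w)=g(k,w)-\delta k,$$

$$H(k,q,w)=\sup_{c\ge0}\{U(c)+q(f(k,w)-c)\}.$$

Firms exit at rate $\nu$. They enter with density $\eta(k,v)$, where $v$ is the value of a firm with capital $k$. The supply of inputs is $S(w)$. We assume the following.

- **(H1)** $U:[0,\infty)\to[-\infty,\infty)$ is increasing. It is $C^1$ on $(0,\infty)$, where $U'$ decreases strictly from $+\infty$ to $0$.
- **(H2)** The supremum defining $g$ is attained at some $\ell^*(k,w)$. The function $f$ is continuous on $[0,\infty)\times P$ and $C^1$ on $(0,\infty)\times P$. Moreover $f(0,w)\ge0$, and $\partial_kf(\cdot,w)$ decreases strictly from $+\infty$ to $-\delta$.
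- **(H3)** $\eta$ is continuous and nonnegative, and vanishes for $k$ outside a compact interval $I\subset(0,\infty)$.
- **(H4)** $S=\nabla\Phi$, where $\Phi$ is convex and $C^1$ on $P$.

Let $\kappa(w)$ be the unique root of $\partial_kf(\cdot,w)=\rho$. We omit $w$ when it is fixed.

An *inward solution* is a function $u\in C^1(0,\infty)$ with $u'>0$ such that

$$\rho u=H(k,u'), \tag{2}$$

and such that the drift $b(k)=H_q(k,u'(k))$ is positive on $(0,a)$ and negative on $(a,\infty)$ for some $a>0$. This is the class of solutions used in [1]. The condition $u'>0$ is implicit there, because $H_q$ exists only for $q>0$ and tends to $-\infty$ as $q\downarrow0$.

**Theorem.** Assume (H1) and (H2).

**(a)** For each $w\in P$ there is exactly one inward solution $u$. Its switching point is $a=\kappa$. It is strictly concave, is $C^2$ away from $\kappa$, and is the value function of (1). From each positive initial capital, the unique optimal path solves $\dot k=b(k)$.

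**(b)** Assume also (H3), and put $h(k)=\eta(k,u(k))$. Exactly one finite nonnegative measure $m=m_w$ on $(0,\infty)$ satisfies

$$(bm)'=h-\nu m\quad\text{in distributions},\qquad \nu\int dm=\int h\,dk. \tag{3}$$

It has compact support, and away from $\kappa$ it has the density

$$m(k)=\begin{cases}\displaystyle \frac1{b(k)}\int_0^k h(x)\exp\Big(-\int_x^k\frac{\nu\,dz}{b(z)}\Big)dx,&k<\kappa,\\[3mm] \displaystyle -\frac1{b(k)}\int_k^\infty h(x)\exp\Big(\int_k^x\frac{\nu\,dz}{b(z)}\Big)dx,&k>\kappa.\end{cases} \tag{4}$$

It has no atom at $\kappa$ provided that

$$U\in C^2(0,\infty),\qquad U''<0,\qquad f'\text{ is locally Lipschitz}. \tag{R}$$

**(c)** Assume also (H3) and (H4), and let $\mathbf 1=(1,\dots,1)$. Suppose there is $\epsilon\in(0,1)$ such that every $w\in P$ satisfying

$$\Phi(w)+\int g(k,w)\,dm_w(k)\le\Phi(\mathbf 1)+\int g(k,\mathbf 1)\,dm_w(k) \tag{5}$$

lies in $(\epsilon,1/\epsilon)^d$. Then there is an equilibrium, that is, a $w\in P$ with

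$$S(w)=\int\ell^*(k,w)\,dm_w(k).$$

### Previous results

Parts (a), (b) and (c) correspond to Theorem 2.1, Proposition 2.2 and the main Theorem 2.3 of Achdou, Carlier, Petit and Tonon [1]. Their Assumptions 2.1–2.4 imply (H1)–(H4). The hypothesis in (c) is the case $\lambda=1$ of their Assumption 2.5.

They also work under (R). The inequality $U''<0$ is how they use strict concavity, since their Lemma 3.1 divides by $U''$. The remark at the end shows that an atom can otherwise appear. Our theorem gives an equilibrium under either reading of strict concavity.

I know of no proof of the full theorem other than that of [1]. Part (a) concerns the classical Ramsey problem, for which other methods exist under different hypotheses.

- Ekeland [2] and Ekeland, Long and Zhou [3, §2] treat (2) as an implicit differential equation. The construction in [3], following [2], uses the stable manifold of a hyperbolic steady state. It assumes smooth data and $f''(\kappa)<0$, which the hypotheses of [1] do not provide.
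- Hosoya [5] uses dynamic programming for general concave technologies with $f(0)=0$, with further conditions for finiteness and uniqueness.
- As reported in [1, §2.1], Petit's thesis uses a compactness method inspired by [7], under a stronger assumption on production.

### What is new

The contribution is the proof. The argument in [1] uses sixteen auxiliary lemmas and propositions. Its stages are replaced as follows.

| Stage | In [1] | Here |
|---|---|---|
| Construction of $u$ | Two shooting and limiting arguments, and a further construction for $\delta>0$ | One application of Peano's theorem |
| Continuity in $w$ | Monotonicity, stability and uniqueness of constrained viscosity solutions, and a Dini argument | Continuous dependence for a scalar ODE |
| No atom at $\kappa$ | Integral estimates on the Euler equation, then a cutoff argument | One Taylor inequality |
| Market clearing | A homotopy of minimization problems and topological degree | Brouwer's theorem on a box |

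The proof also needs fewer hypotheses. Existence of an equilibrium requires no second derivatives, no lower bound on $\eta$, no strict convexity or coercivity of $\Phi$, and none of the cases $\lambda<1$ of Assumption 2.5.

Several ingredients are borrowed. From [1] come the idea of using one branch of the Hamiltonian on each side of $\kappa$, the lower barrier $U(f)/\rho$, the proof of concavity by differentiating (2), and the potential in (5). The unknown $y$ is the constant consumption level worth $u$, a version of Weitzman's stationary equivalent [8]. Comparison with a tangent technology appears in [5, §2]. The verification step is Mangasarian's concavity argument [6], and the projection step is the usual proof of the Hartman–Stampacchia lemma [4]. All these steps are proved below.

## 2. Preliminaries

We use two elementary continuity facts.

**(A)** *If $A(x,p)$ is continuous, is strictly monotone in $x>0$, and has a zero $x(p)$ for each $p$, then $x(p)$ is continuous.*

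Indeed, the opposite signs of $A(x(p)\pm\varepsilon,\cdot)$ persist near $p$.

**(B)** *Let $G$ be continuous on $J\times(0,\infty)\times P$, where $J$ is an interval. Suppose $x_n'=G(t,x_n,w_n)$ on $J$, and $(t_n,x_n(t_n),w_n)$ converges in $J\times(0,\infty)\times P$. Suppose $x_n$ and $1/x_n$ are locally bounded, uniformly in $n$. If the limiting Cauchy problem has only one solution on $J$, then $x_n$ converges to it locally uniformly.*

Indeed, the $x_n$ are locally equi-Lipschitz, and every Arzelà–Ascoli limit solves the limiting integral equation.

By (A), $\kappa(w)$ is continuous. Also $f>0$ on $(0,\kappa]$, because $f(0)\ge0$ and $f'\ge\rho$ there.

The definition of $g$ gives

$$g(k,z)\ge g(k,w)-\ell^*(k,w)\cdot(z-w)\qquad(z\in P). \tag{6}$$

Hence $\ell^*=-\nabla_wf$ for $k>0$, and $\ell^*$ is continuous there.

For $q>0$, the unique maximizer in $H$ is $C(q)=(U')^{-1}(q)$, which is continuous in $q$. Difference quotients of $H$ between $q$ and $q'$ lie between $f-C(q)$ and $f-C(q')$. Thus $H$ is $C^1$ for $k,q>0$, with

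$$H_q=f(k)-C(q),\qquad H_k=qf'(k).$$

## 3. The firm: proof of (a)

If we write $\rho u=U(y)$ and $u'=U'(c)$, equation (2) becomes

$$U(y)=U(c)+U'(c)(f-c),\qquad y'=\rho\,\frac{U'(c)}{U'(y)}. \tag{7}$$

We solve the first equation for $c$ and integrate the second.

### Step 1. One Cauchy problem

For $y,c>0$ let

$$\sigma(y,c)=\int_y^c\left|\frac{U'(z)}{U'(c)}-1\right|dz=\operatorname{sgn}(c-y)\left(\frac{U(c)-U(y)}{U'(c)}+y-c\right).$$

The first equation in (7) says exactly that $|\sigma(y,c)|=y-f$.

As $c$ moves away from $y$ in either direction, both the interval of integration and the integrand grow. So $\sigma(y,\cdot)$ is strictly increasing. By (H1) and monotone convergence, its limits at $0$ and $\infty$ are $-y$ and $+\infty$. Therefore, for each $s>-y$, the equation $\sigma(y,c)=s$ has a unique root $c=\Gamma(y,s)$. The function $\Gamma$ is continuous by (A), and $\Gamma(y,s)-y$ has the sign of $s$.

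Let $L(k)=f(\kappa)+\rho(k-\kappa)$ be the tangent to $f$ at $\kappa$, and put

$$s(k,y)=\operatorname{sgn}(k-\kappa)\,\big(\min\{y,L(k)\}-f(k)\big)_+ .$$

This function is continuous in $(k,y,w)$, because the second factor vanishes at $k=\kappa(w)$. It satisfies $s>-y$, because $f>0$ on $(0,\kappa)$. Thus the Cauchy problem

$$y'=\rho\,\frac{U'(c)}{U'(y)},\qquad c=\Gamma\big(y,s(k,y)\big),\qquad y(\kappa)=f(\kappa) \tag{8}$$

has a continuous right-hand side on the whole quadrant $k,y>0$. By Peano's theorem it has a solution. Let $y$ be any solution, extended to a maximal interval.

### Step 2. The solution is trapped

For $k>\kappa$ we have $c\ge y$, so $0<y'\le\rho$. For $k<\kappa$ we have $c\le y$, so $y'\ge\rho$. Hence $y$ is increasing, and $y\le L$ on both sides of $\kappa$.

We claim that $y>f$ away from $\kappa$. Wherever $y\le f$ we have $s=0$ and $c=y$, so

$$(y-f)'=\rho-f',$$

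which has the sign of $k-\kappa$. Suppose $y(k_1)\le f(k_1)$ for some $k_1>\kappa$. Since $y-f$ vanishes at $\kappa$, its minimum over $[\kappa,k_1]$ is attained at a point of $(\kappa,k_1]$. At that point $y\le f$ and $(y-f)'\le0$, a contradiction. The case $k_1<\kappa$ is symmetric.

In particular,

$$0<f(\min\{k,\kappa\})\le y(k)\le L(k). \tag{9}$$

So $y$ cannot approach $0$ or $\infty$ at a finite positive $k$, and it is defined on all of $(0,\infty)$.

Since $f\le y\le L$, the truncations in $s$ are inactive, and $\sigma(y,c)=\operatorname{sgn}(k-\kappa)(y-f)$. Thus (7) holds, and $c-y$ has the sign of $k-\kappa$. The function $u=U(y)/\rho$ therefore satisfies $u'=U'(c)>0$ and (2). Its drift

$$b=f-c=\frac{U(y)-U(c)}{U'(c)}$$

has the sign of $\kappa-k$. So $u$ is an inward solution.

### Step 3. Every inward solution is the value function

Now let $u$ be any inward solution, with switching point $a$, and put $c=C(u')$.

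*Regularity.* Since $b(a)=0$, we have $f(a)=c(a)>0$. Choosing consumption $f(k)$ in $H$ shows that $\rho u\ge U(f)$ near $a$, with equality at $a$. The derivatives therefore agree at $a$, which gives $\rho u'(a)=u'(a)f'(a)$. Hence $a=\kappa$.

Away from $\kappa$ we have $H_q=b\ne0$. The implicit function theorem, applied to $H(k,q)-\rho u(k)$, shows that $u'$ is $C^1$ there, with

$$b\,u''=(\rho-f')\,u'. \tag{10}$$

The signs give $u''<0$ on both sides of $\kappa$. Since $u'$ is continuous, $u$ is strictly concave.

*The candidate path.* Consider $\dot X=b(X)$ with $X_0=k>0$. Along any solution, $|X-\kappa|$ is nonincreasing. So the solution exists for all $t\ge0$, stays between $k$ and $\kappa$, and remains at $\kappa$ if it arrives there. Before arrival it is determined by

$$t=\int_k^{X_t}\frac{dz}{b(z)}. \tag{11}$$

It is therefore unique, and we denote it by $X_t(k)$. It is admissible, with the continuous controls $c_t=c(X_t)$ and $\ell^*(X_t)$. By (2),

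$$\frac d{dt}\big(e^{-\rho t}u(X_t)\big)=-e^{-\rho t}U(c_t).$$

Since $u(X_t)$ is bounded, the payoff of this path is $u(k)$.

*Optimality.* Put $p_t=e^{-\rho t}u'(X_t)=e^{-\rho t}U'(c_t)$. Then $\dot p=-f'(X)p$. This follows from (10) before arrival at $\kappa$, and from $f'(\kappa)=\rho$ afterwards.

Let $Y$ be any admissible path from $k$, with consumption $\tilde c_t$. Then $\tilde c_t\le f(Y_t)-\dot Y_t$. Concavity of $U$ and of $f$ gives, almost everywhere,

$$\begin{aligned}e^{-\rho t}\big(U(\tilde c_t)-U(c_t)\big)&\le p\,(\tilde c_t-c_t)\\&\le p\,\big(f'(X)(Y-X)-\dot Y+\dot X\big)=\frac d{dt}\big[p\,(X-Y)\big].\end{aligned}$$

Because $Y_T\ge0$, the integral of the right side over $[0,T]$ is at most $p_TX_T$, which tends to $0$. Hence $X$ is optimal. If $Y\not\equiv X$, the second inequality is strict on a set of positive measure, so $Y$ is not optimal.

Thus every inward solution equals the value function. This proves uniqueness and completes (a). ∎

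### Step 4. Continuity in prices

By Steps 2 and 3, problem (8) has only one solution on $(0,\infty)$. Its right-hand side, its initial point and the bounds (9) are all continuous in $w$. By (B), $y$ is jointly continuous in $(k,w)$. So are $u=U(y)/\rho$, $c=\Gamma(y,s)$ and $b=f-c$. Applying (B) to $\dot X=b(X,w)$ shows that $X_t(k,w)$ is continuous in $(t,k,w)$.

## 4. The distribution: proof of (b)

*Existence.* Count firms by their initial capital and their age. That is, define $m$ by

$$\int\varphi\,dm=\int_I h(k)\int_0^\infty e^{-\nu t}\varphi(X_t(k))\,dt\,dk. \tag{12}$$

This nonnegative measure has mass $\nu^{-1}\int h$ and is supported in the convex hull of $I\cup\{\kappa\}$. For a test function $\varphi$, integrating $\frac d{dt}\big(e^{-\nu t}\varphi(X_t)\big)$ gives

$$\int(\nu\varphi-b\varphi')\,dm=\int\varphi h\,dk.$$

So (3) holds.

*Uniqueness and the density.* Let $m$ be any finite nonnegative solution of (3). The derivative of the flux $j=bm$ is a finite signed measure of total mass zero. Thus $j$ is a function of bounded variation with $j(0+)=j(\infty)$. Since $j\ge0$ to the left of $\kappa$ and $j\le0$ to the right, both limits are zero.

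Outside $I$ we have $j'=-\nu m\le0$. Together with the signs of $j$, this forces $j=0$ near $0$ and near $\infty$. On each side of $\kappa$, the flux solves the linear equation $j'=h-\nu j/b$, whose coefficients are continuous. Variation of constants gives (4). The mass condition in (3) then determines $m(\{\kappa\})$.

*No atom under (R).* As $k\to\kappa$, both $c$ and $f$ tend to $f(\kappa)>0$. Taylor's formula, (7) and $y\le L$ give, for some $\theta>0$ and all $k$ near $\kappa$,

$$\begin{aligned}\theta b^2&\le U(c)+U'(c)(f-c)-U(f)\\&=U(y)-U(f)\le U'(f)(L-f)=O\big((k-\kappa)^2\big).\end{aligned}$$

Thus $b=O(|k-\kappa|)$. By (11), a path starting at $k\ne\kappa$ never reaches $\kappa$. By (12), $m(\{\kappa\})=0$. ∎

## 5. Market clearing: proof of (c)

Let $K=[\epsilon,1/\epsilon]^d$. By (12), aggregate demand is

$$D(w)=\int\ell^*(k,w)\,dm_w=\int_I\int_0^\infty e^{-\nu t}\,\ell^*\big(X_t(k,w),w\big)\,\eta\big(k,u(k,w)\big)\,dt\,dk.$$

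For $w\in K$, all these paths stay in the convex hull of $I\cup\kappa(K)$, a compact subset of $(0,\infty)$. By Step 4 and dominated convergence, $D$ is continuous on $K$.

Let $\Pi$ be the Euclidean projection onto $K$. By Brouwer's theorem, the map $w\mapsto\Pi\big(w+D(w)-S(w)\big)$ has a fixed point $w\in K$. By the characterization of the projection,

$$\big(S(w)-D(w)\big)\cdot(z-w)\ge0\qquad\text{for all }z\in K. \tag{13}$$

Convexity of $\Phi$, inequality (6), and (13) with $z=\mathbf 1$ give

$$\Phi(\mathbf 1)-\Phi(w)+\int\big(g(k,\mathbf 1)-g(k,w)\big)\,dm_w\ \ge\ \big(S(w)-D(w)\big)\cdot(\mathbf 1-w)\ \ge\ 0.$$

This is (5), so $w$ lies in the interior of $K$. Then (13) forces $S(w)=D(w)$. The theorem is proved. ∎

## Remark: the role of $U''<0$

This remark is not used in the proof. It shows that smoothness and strict concavity of $U$ alone do not exclude an atom.

Fix $w$, and suppose $f\in C^2$ with $f''(\kappa)<0$, as for Cobb–Douglas production. Put $\bar c=f(\kappa)$ and take

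$$U'(c)=\exp\big(-(\log(c/\bar c))^3\big).$$

Then $U$ is smooth and satisfies (H1), but $U''(\bar c)=0$.

Let $k=\kappa+x$ with $x\downarrow0$, and put $r=c(k)-\bar c$. On $[\kappa,k]$ we have $\bar c\le y\le c\le\bar c+r$, and $U'=1+O(r^3)$ on this range. Hence $y-f=\sigma(y,c)=O(r^4)$, while (8) gives $L-y=O(xr^3)$. Since $L-f$ is comparable to $x^2$, we get $x^2=O(r^4+xr^3)$, and so $x=O(r^2)$. Therefore

$$|b|=c-f\ge r-\rho x\ge\gamma\sqrt x$$

for some $\gamma>0$ and all small $x$. By (11), every firm starting above $\kappa$ reaches it in finite time. If $h\not\equiv0$ on $(\kappa,\infty)$, then (12) gives $m(\{\kappa\})>0$. In that case (4) describes only part of the distribution, while (12) and part (c) remain valid.
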